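# Compact Closure for Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the string diagrams for optics, a wire may bend in one direction only. Allowing the other bend creates loops and leads to the free compact closed category on the base, which is usually known only through generators and relations. We compute it. Over nonempty sets it consists of spans, over stochastic matrices of nonnegative matrices, and over quantum channels of completely positive maps. These results come from one theorem: freely adding loops to an inhabited distributive monoidal category turns its coproducts into biproducts. For unitary circuits, exactly one invariant survives besides the linear map, namely a normalised determinant. We deduce completeness theorems for diagrams with loops, and classify the traced extensions of finite-dimensional quantum theory.

## 1 Introduction

*Optics* describe processes in which information travels forwards and then backwards [18]. Over sets they are lenses, and over quantum channels they model combs [7]. Boisseau [2] gave them a calculus of oriented wires that bend one way but not the other, and suggested relating it to the Int construction [10]. The missing bend is the one that would create feedback loops.

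That bend is often supplied by embedding the base in a convenient compact closed category, for instance channels in completely positive maps [14]. This looks like an arbitrary choice, which imports sums and scalars that the base does not have. The canonical alternative is the *free* compact closed category on the base. It has been constructed several times [11, 10, 6], most recently by Riley as a quotient of the category of learners [19]. These constructions give generators and relations, but no invariant that tells when two diagrams are equal. Such an invariant is classical when the base is free [12, 1]. To our knowledge none was known for functions, stochastic matrices or channels. The question is delicate, since loops can even identify arrows of the base [20].

Here we determine these categories, and find that the customary choices are the free ones.

| Base | Diagrams with loops are exactly |
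|---|---|
| functions between nonempty sets | spans |
| stochastic matrices | nonnegative matrices |
| quantum channels | completely positive maps |
| reversible Boolean circuits | square matrices over $\mathbb N$ |
| unitary circuits | square complex matrices, paired with a determinant |

The last two rows concern diagrams with at least one open wire. In every row, the only rules available are deformation of diagrams and the equations of the base, applied to loop-free parts. No axiom about sums, convexity or post-selection is added.

The closest earlier results add other structure to the base. Comfort [5] obtains matrices over $\mathbb N$ by adjoining units and counits to Toffoli circuits that already have post-selection. Huot and Staton [9] obtain channels from isometries by adjoining discarding.

## 2 Background

Throughout, *monoidal* means symmetric monoidal, monoidal functors are strong, and $\sigma$ is the symmetry. We omit associators and unitors, and take categories to be small in a suitable universe.

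**Note.** Composition is written from right to left. The product of an arrow $f$ by a scalar $s:I\to I$ is written $s\cdot f$.

### 2.1 Traces

A *trace* on a monoidal category $D$ is a family of maps $\mathrm{Tr}^U:D(A\otimes U,B\otimes U)\to D(A,B)$ satisfying the axioms of [10]. We refer by name to tightening (naturality in $A$ and $B$), sliding (dinaturality in $U$) and yanking ($\mathrm{Tr}^U\sigma=1_U$). More generally, two expressions are equal if they have the same boxes connected in the same way [13].

If $U$ has a dual, with $\mathrm{cup}:I\to U\otimes U^*$ and $\mathrm{cap}:U\otimes U^*\to I$, then inserting a snake in the loop gives

$$\mathrm{Tr}^U f=(1\otimes\mathrm{cap})(f\otimes 1)(1\otimes\mathrm{cup}).\tag{1}$$

In particular, every monoidal functor from a compact closed category to a traced one preserves traces.

**Definition 1** ([11]). The *free traced category* $T(C)$ has the objects of $C$. Its arrows are the expressions built from arrows of $C$ by composition, tensor and trace, modulo the equations of $C$ and the axioms of traced monoidal categories.

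Every monoidal functor from $C$ to a traced category extends uniquely to a traced functor on $T(C)$. Every arrow of $T(C)$ has a *normal form* $\mathrm{Tr}^Uf$ with $f$ in $C$, since such arrows are closed under the three operations.

### 2.2 Optics and the Int Construction

We consider optics for the action of a monoidal category $C$ on itself:

$$\mathit{Optic}_C\left(\tbinom xu,\tbinom yv\right)=\int^m C(x,m\otimes y)\times C(m\otimes v,u).$$

**Definition 2.** The *compact closure* of $C$ is $K(C)=\mathrm{Int}(T(C))$. Its objects are pairs $\binom xu$, and

$$K(C)\left(\tbinom xu,\tbinom yv\right)=T(C)(x\otimes v,\ y\otimes u).$$

This is the free compact closed category on $C$ [10, 19]. Its arrows are diagrams of oriented wires that may cross and bend freely. It receives a functor from $\mathit{Optic}_C$, given by

$$\langle\alpha\mid\beta\rangle_m\longmapsto(1_y\otimes\beta)(\sigma_{m,y}\otimes1_v)(\alpha\otimes1_v).$$

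Computing $K(C)$ thus amounts to computing $T(C)$. When $T(C)$ is already compact closed, the two are equivalent.

## 3 Loops Create Sums

**Definition 3.** A monoidal category is *distributive* if it has binary coproducts, preserved by each functor $A\otimes-$. It is *inhabited* if $I$ is a retract of every object.

Examples are nonempty sets, stochastic matrices between nonempty finite sets, and channels between nonzero finite-dimensional C\*-algebras.

### 3.1 Products and Retracts

We start with two facts that hold for arbitrary monoidal categories.

**Lemma 4.** *The canonical functor $T(C\times C')\to T(C)\times T(C')$ is an isomorphism.*

*Proof.* It sends $\mathrm{Tr}^{(U,V)}(f,g)$ to $(\mathrm{Tr}^Uf,\mathrm{Tr}^Vg)$, so it is full. Let $j$ and $j'$ be the traced functors into $T(C\times C')$ induced by $A\mapsto(A,I)$ and $A'\mapsto(I,A')$. Since $(f,g)=(f,1_I)\otimes(1_I,g)$, we have

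$$\mathrm{Tr}^{(U,V)}(f,g)=j(\mathrm{Tr}^Uf)\otimes j'(\mathrm{Tr}^Vg).$$

Hence an arrow is determined by its image. ∎

**Lemma 5.** *Let $C$ be a full monoidal subcategory of $C'$. If every object of $C'$ is a retract of an object of $C$, then $T(C)\to T(C')$ is fully faithful.*

*Proof.* See Appendix A.1. ∎

### 3.2 Case Analysis

For the rest of this section, $C$ is distributive and inhabited, and $D=T(C)$. Let $\mathbf 2=I+I$, with injections $e_0,e_1$. It is a cocommutative comonoid, with $\Delta=[e_0\otimes e_0,\,e_1\otimes e_1]$ and counit $[1,1]$.

The key step is that one may still reason by cases in the presence of loops.

**Proposition 6.** *Restriction along $e_0\otimes1$ and $e_1\otimes 1$ is a bijection $D(\mathbf 2\otimes A,B)\to D(A,B)^2$.*

*Proof.* Let $C[\mathbf 2]$ be the coKleisli category of $\mathbf 2\otimes-$. Its arrows $A\to B$ are the arrows $\mathbf 2\otimes A\to B$ of $C$, and both composition and tensor copy the parameter. Define $D[\mathbf 2]$ likewise. The trace of $D$ makes $D[\mathbf 2]$ traced: the two sides of each axiom differ only in the order in which the parameter is copied and discarded.

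By distributivity, an arrow $f$ of $C[\mathbf 2]$ is a pair $(f_0,f_1)$ of parallel arrows of $C$. So $C[\mathbf 2]$ is the full monoidal subcategory of $C\times C$ on the objects $(A,A)$. As $C$ is inhabited, every $(A,B)$ is a retract of $(A\otimes B,A\otimes B)$. By Lemmas 5 and 4, the map

$$T(C[\mathbf 2])(A,B)\to D(A,B)^2,\qquad \mathrm{Tr}^Uf\mapsto(\mathrm{Tr}^Uf_0,\mathrm{Tr}^Uf_1)$$

is bijective. By tightening, it factors as

$$T(C[\mathbf 2])(A,B)\longrightarrow D(\mathbf 2\otimes A,B)\longrightarrow D(A,B)^2.$$

The first map is induced by $C[\mathbf 2]\to D[\mathbf 2]$, and the second is restriction. The first is surjective, by normal forms in $D$. Therefore both are bijective. ∎

**Note.** An arbitrary monoidal functor into a traced category need not have this property. The functor $X\mapsto X\times X$, from nonempty finite sets to spans, sends $1+1$ to a set with four elements.

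### 3.3 Zero

We write diagrams on comonoids using variables: an input is copied as many times as its variable occurs. Let $\neg=[e_1,e_0]$, and let $z=\mathrm{Tr}^{\mathbf 2}(\neg)$ be the loop around a negation.

**Proposition 7.** *For all parallel arrows $f,g$ of $D$, we have $z\cdot f=z\cdot g$.*

*Proof.* Consider the two arrows $\mathbf 2\to\mathbf 2\otimes\mathbf 2\otimes\mathbf 2$ of $C$ given by

$$a=(1\otimes1\otimes\neg)(1\otimes\Delta)\Delta:\ u\mapsto(u,u,\neg u),$$
$$b=(1\otimes\Delta)(1\otimes\neg)\Delta:\ u\mapsto(u,\neg u,\neg u).$$

Feed back the last output. Each trace is a single loop through one negation and two copy nodes, and they differ only in the order of the two outputs. As $(\sigma\otimes1)a=a$, we get $\mathrm{Tr}\,a=\mathrm{Tr}\,b$.

Composing with exclusive or gives $z\cdot e_0=z\cdot e_1$. Now tensor with $1_A$ and compose with the arrow $\mathbf 2\otimes A\to B$ whose restrictions are $f$ and $g$. ∎

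Hom-sets are nonempty because $C$ is inhabited, so we may define $0_{A,B}=z\cdot f$ for any $f:A\to B$. Scalars commute with composition, tensor and trace. These arrows are therefore absorbing for all three operations.

### 3.4 Biproducts

**Lemma 8.** *Let $U$ be a cocommutative comonoid in a traced category, and put $\eta_U=\mathrm{Tr}^U(\Delta):I\to U$. Let $\varepsilon:U\otimes U\to I$ be symmetric. Suppose that $\varepsilon\Delta$ is the counit, and that*

$$\varepsilon(x,u)\cdot u=\varepsilon(x,u)\cdot x$$

*as arrows $U\otimes U\to U$. Then $U$ is self-dual, with cup $\Delta\eta_U$ and cap $\varepsilon$.*

*Proof.* By tightening and coassociativity, the snake $(\varepsilon\otimes1)(1\otimes\Delta\eta_U)$ is the trace of $(x,u)\mapsto\varepsilon(x,u)\cdot(u,u)$. By hypothesis this arrow equals $(x,u)\mapsto\varepsilon(x,u)\cdot(x,x)$. The trace of the latter is a diagram without cycles, namely $x\mapsto\varepsilon(x,x)\cdot x$, which is the identity. The other snake equation follows by symmetry. ∎

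**Theorem 9** (Loops create sums). *Let $C$ be distributive and inhabited. Then $T(C)$ has zero morphisms, and $C\to T(C)$ sends binary coproducts to biproducts. Consequently $T(C)$ is enriched in commutative monoids, and its tensor and trace are additive in each argument.*

*Proof.* By Proposition 6, applied twice, there is a unique $\varepsilon:\mathbf 2\otimes\mathbf 2\to I$ with $\varepsilon(e_i\otimes e_j)=1$ for $i=j$ and $0$ otherwise. The hypotheses of Lemma 8 hold in each case, so $\mathbf 2$ is self-dual. Thus

$$D(Z,\mathbf 2\otimes X)\cong D(\mathbf 2\otimes Z,X)\cong D(Z,X)^2.$$

This bijection is composition with the arrows $\pi_i=\varepsilon(e_i\otimes 1)\otimes1_X$. So $\mathbf 2\otimes X=X+X$ is a biproduct.

Given $A$ and $B$, choose retractions $r_As_A=1_A$ and $r_Bs_B=1_B$ through $X=A\otimes B$. Put $s=s_A+s_B$ and $r=r_A+r_B$, so that $rs=1$.

An arrow $h:A+B\to Z$ of $D$ has restrictions $f,g$ if and only if $h=[fr_A,gr_B]\,s$. So $A+B$ is a coproduct. Let $p_A=[1,0]$ and $p_B=[0,1]$. Checking on injections gives $p_Ar=r_A\pi_0$ and $\pi_0s=s_Ap_A$, and similarly for $B$. Hence $h:Z\to A+B$ has components $f,g$ if and only if $h=r\,\langle s_Af,s_Bg\rangle$. So $A+B$ is also a product.

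Biproducts give the usual addition $f+g=[f,g]\langle1,1\rangle$. Here $\langle1,1\rangle=\eta_{\mathbf 2}\otimes1_A$, because the snake equation gives $\varepsilon(e_i\otimes\eta_{\mathbf 2})=1$. Additivity of tensor and trace follows from this formula, Proposition 6 and tightening. ∎

**Note.** Houston [8] showed that finite coproducts in a compact closed category are biproducts, and the proof above uses the same mechanism. The new ingredient is Proposition 6. The construction of $T(C)$ takes no account of coproducts, yet it preserves them.

## 4 Computing the Closure

### 4.1 Partial Maps

Suppose in addition that $I$ is terminal in $C$. A *partial map* from $A$ to $B$ is an arrow $f:A\to B+I$. Partial maps form a monoidal category, the Kleisli category of the commutative monad $-+I$.

**Lemma 10.** *The assignment $f\mapsto\lfloor f\rfloor=p_Bf$ is a monoidal functor from partial maps to $T(C)$. It extends $C\to T(C)$ and sends nowhere-defined maps to $0$.*

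*Proof.* Let $\iota$ be the injection of the summand $I$. For composition, we need $p_E\,[g,\iota]=p_E\,g\,p_B$ for $g:B\to E+I$. For the tensor, we need $p_{B\otimes B'}\,d=p_B\otimes p_{B'}$, where $d:(B+I)\otimes(B'+I)\to(B\otimes B')+I$ is the canonical map. Both equations hold on each summand, which suffices by Theorem 9. The other claims are immediate. ∎

### 4.2 Cartesian Lenses

Let $\mathcal S$ have finite limits and disjoint, pullback-stable finite coproducts. Assume that every diagonal is a coproduct injection. Sets, finite sets and standard Borel spaces are examples. The full subcategory $\mathcal S_+$ of objects with a global element is distributive and inhabited.

Isomorphism classes of spans in $\mathcal S$ form a compact closed category. So we have a traced functor $\Phi:T(\mathcal S_+)\to\mathit{Span}(\mathcal S)$. For $f=\langle b,h\rangle:A\times U\to B\times U$, it sends $\mathrm{Tr}^Uf$ to the span of solutions

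$$A\longleftarrow\{(a,u):h(a,u)=u\}\overset{b}{\longrightarrow}B.$$

**Theorem 11.** *The functor $\Phi$ is fully faithful. Thus $T(\mathcal S_+)$ and $K(\mathcal S_+)$ are equivalent to the category of all spans between objects of $\mathcal S_+$.*

*Proof.* We view partial maps in $T(\mathcal S_+)$ through Lemma 10. Write $[\varphi]$ for the partial map to $1$ defined exactly where $\varphi$ holds. Write $\sum_ut(a,u)$ for $t\circ(1\otimes\eta_U)$. Two such sums commute.

The test $[x=u]$ satisfies the hypotheses of Lemma 8, as these are equations between partial maps. For every arrow $t$ and every total map $g$, the snake equation gives

$$\textstyle\sum_u[u=g(a)]\cdot t(a,u)=t(a,g(a)).\tag{2}$$

By (1), we also have

$$\textstyle\mathrm{Tr}^U\langle b,h\rangle=\sum_u[h(a,u)=u]\cdot b(a,u).\tag{3}$$

Take a span $A\overset p\leftarrow S\overset q\to B$. Let $k(a,s)$ be the partial map on $A\times(S+1)$ that is defined when $s\in S$ and $p(s)=a$, and then has value $q(s)$. Put $\Psi(S)=\sum_sk(a,s)$. By sliding, isomorphisms preserve $\eta$, so $\Psi(S)$ depends only on the isomorphism class of the span.

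The functor $\Phi$ sends $z$ to the empty span, and hence each partial map to its usual span. It sends $\eta_U$ to $1\leftarrow U\to U$. So $\Phi\Psi(S)$ has apex $\{(a,s):p(s)=a\}\cong S$, and $\Phi\Psi=1$.

Conversely, let $S\subseteq A\times U$ be the solutions of $f=\langle b,h\rangle$. This subobject is complemented, being a pullback of a diagonal. Let $r:A\times U\to S+1$ be the identity on $S$ and collapse its complement. Let $m:S+1\to U$ extend the projection. Then

$$[s=r(a,u)]\cdot[h(a,u)=u]\cdot b(a,u)\;=\;[u=m(s)]\cdot k(a,s)$$

as partial maps, since both are defined exactly when $s=(a,u)\in S$, and they agree there. Sum over $s$ and $u$. By (2) and (3), the left side gives $\mathrm{Tr}^Uf$ and the right side gives $\Psi(S)$. So $\Psi\Phi=1$. ∎

For finite sets we obtain matrices over $\mathbb N$. By Lemma 5, the same holds for Boolean functions $\{0,1\}^n\to\{0,1\}^m$.

**Note.** Inhabitation cannot be dropped. If the empty set is allowed, there is exactly one further arrow between two nonempty sets, the trace over $\emptyset$. To see that it is new, use the monoidal functor that collapses every nonempty set to a point. It sends this arrow to the empty span and all the others to the identity.

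### 4.3 Quantum Channels

Let $\mathit{CP}$ be the category of nonzero finite direct sums of matrix algebras and completely positive maps. It is compact closed [4]. Let $\mathit{CPTP}$ be the subcategory of *channels*, the trace-preserving maps. It is distributive and inhabited, with coproduct $\oplus$ and terminal unit $\mathbb C$. Its partial maps are the trace-nonincreasing completely positive maps.

**Theorem 12.** *The traced functor $\Phi:T(\mathit{CPTP})\to\mathit{CP}$ is an isomorphism. Thus $\mathit{CP}$ is the free compact closed category on quantum channels.*

*The same holds when both sides are restricted to matrix algebras, to registers of qubits, or to commutative algebras. In the last case it says that nonnegative matrices are free on stochastic matrices.*

*Proof.* Suppose that $f+g$ is trace-nonincreasing. Then so is $\langle f,g\rangle:A\to B\oplus B$. The functor $\lfloor-\rfloor$ sends the two partial projections of $B\oplus B$ to its biproduct projections, as one checks on injections. So $\lfloor\langle f,g\rangle\rfloor$ has components $\lfloor f\rfloor$ and $\lfloor g\rfloor$. Composing with the codiagonal gives

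$$\lfloor f+g\rfloor=\lfloor f\rfloor+\lfloor g\rfloor.$$

For a completely positive $f$, choose a positive integer $n$ such that $f/n$ is trace-nonincreasing. Let $\Psi(f)$ be the $n$-fold sum $n\lfloor f/n\rfloor$. This does not depend on $n$, because $n\lfloor f/n\rfloor=nm\lfloor f/nm\rfloor$. By Lemma 10 and bilinearity, $\Psi$ is a monoidal functor extending $\mathit{CPTP}\to T(\mathit{CPTP})$.

As $\mathit{CP}$ is compact closed, $\Psi$ preserves traces. Hence $\Psi\Phi=1$, by the universal property of $T$.

The scalar $\Phi(z)$ is the trace of the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which is $0$. So $\Phi$ preserves zeros, biproducts and sums, and $\Phi\lfloor f\rfloor=f$. Hence $\Phi\Psi=1$.

The proof applies unchanged to commutative algebras. For the other two cases, embed an algebra block-diagonally in some $M_{2^n}$. This channel has a retraction, which keeps the diagonal blocks and sends the remaining weight to a fixed state. Now apply Lemma 5. ∎

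**Note.** Recovering $\mathit{CP}$ from trace-nonincreasing maps by formally adding sums is known as totalisation [21]. Here the sums are supplied by the loops.

### 4.4 Commutative Effects

**Proposition 13.** *Let $C$ be the Kleisli category of a commutative monad on sets, restricted to nonempty finite sets. Then $T(C)\cong\mathit{Mat}(R)$. Here $R$ is initial among commutative semirings equipped with a monoidal functor $C\to\mathit{Mat}(R)$ that extends the usual one on functions.*

*Proof.* By Theorem 9, the scalars of $T(C)$ form a commutative semiring $R$, and every object is a biproduct of copies of $I$. So $T(C)\cong\mathit{Mat}(R)$.

Given another such functor $C\to\mathit{Mat}(R')$, its traced extension sends $z$ to $0$ and preserves the biproducts. It therefore applies a homomorphism $R\to R'$ to each entry. This homomorphism is unique, because every homomorphism induces a traced functor. ∎

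### 4.5 Reversible Circuits

Reversible processes have no coproducts, and need a different argument. Let $\mathit{Rev}$ and $\mathit{Uni}$ have the natural numbers as objects. Their arrows $n\to n$ are respectively the permutations of $\{0,1\}^n$ and the unitaries on $n$ qubits. There are no other arrows.

**Theorem 14.** *For $n\ge1$, the partial trace of matrices gives a bijection $T(\mathit{Rev})(n,n)\to M_{2^n}(\mathbb N)$.*

*Proof.* Commutators of controlled gates let us change a permutation wherever its loop is inconsistent; see Appendix A.2. ∎

Let $\Gamma$ be the circle group modulo the roots of unity whose order is a power of two. Squaring is an automorphism of $\Gamma$. So a unitary $g$ on $m$ qubits has a *normalised determinant*

$$\delta(g)=\det(g)^{1/2^m}\in\Gamma.$$

It is multiplicative under composition and tensor, and trivial on permutations. The group $\Gamma$ is a traced category with one object, whose trace is the identity. Hence $\delta$ extends to $T(\mathit{Uni})$.

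**Theorem 15.** *For $n\ge1$, the partial trace and $\delta$ together give a bijection*

$$T(\mathit{Uni})(n,n)\longrightarrow M_{2^n}(\mathbb C)\times\Gamma.$$

*Proof.* Theorem 14 provides projectors, with which every loop can be turned into a post-selection; see Appendix A.3. ∎

## 5 Applications

### 5.1 Straightening Diagrams

In the calculus of [2], any diagram with the boundary of an optic is an optic. Once wires bend both ways this fails, and we can say exactly when it still holds. Call a labelling of the wires by elements *consistent* if every box sends its input labels to its output labels.

**Corollary 16.** *Over nonempty sets, lenses embed faithfully in the compact closure. A diagram $\binom xu\to\binom yv$ can be rewritten to a lens if and only if each input in $x\times v$ extends to exactly one consistent labelling, and the resulting label in $y$ does not depend on the input in $v$.*

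*Proof.* The span of a diagram has the consistent labellings as its apex. The span of a lens is the graph of $(a,b)\mapsto(\mathit{get}(a),\mathit{put}(a,b))$, which determines the lens. Apply Theorem 11. ∎

**Note.** Theorem 11 also identifies Riley's quotient of learners [19] over nonempty sets. Two learners become equal exactly when their spans of stationary parameters, those fixed by the update, are isomorphic.

### 5.2 Tambara Modules

The oriented wires of [2] denote the Tambara modules $R_x=C(-,{=}\otimes x)$ and $L_x=C(-\otimes x,{=})$. A word $w$ of oriented wires denotes their composite as profunctors. It also determines an object $|w|$ of $K(C)$.

**Corollary 17.** *Over quantum channels, every 2-cell of Tambara modules between two words $w$ and $w'$ is given by composition with a unique arrow $|w|\to|w'|$ of $K(\mathit{CPTP})$.*

*Proof.* Wilson and Hefford [22] define a functor $\mathcal F$ from the higher-order causal category $\mathit{Caus}(\mathit{CP})$ of [14] to Tambara modules over $\mathit{CPTP}$. They prove that it is fully faithful, and that it sends the sequencing product to composition of profunctors.

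By its definition, $\mathcal F$ sends a first-order object $x$ to $R_x$ and its dual to $L_x$, and it acts on arrows by composition. Each 2-cell $w\to w'$ is therefore composition with a unique completely positive map $|w|\to|w'|$. By Theorem 12, that map is a unique arrow of $K(\mathit{CPTP})$. ∎

So once wires may cross and bend both ways, every such 2-cell can be drawn using channels as the only boxes. Any two drawings of it can be rewritten into each other.

### 5.3 Time Loops

Lloyd et al. [16] model a closed timelike curve by post-selected teleportation, which is the trace of $\mathit{CP}$ up to normalisation. Pinzani, Gogioso and Coecke [17] showed that the competing model of Deutsch violates yanking. We can now classify the models that satisfy all the trace axioms, without assuming linearity or continuity.

**Theorem 18.** *Let $F:\mathit{CPTP}\to E$ be a faithful monoidal functor into a traced category. There is a subgroup $H$ of the positive reals with the following property: two diagrams of channels with loops are equal in $E$ if and only if their completely positive maps differ by a factor in $H$. Every subgroup occurs.*

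*Proof.* By Theorem 12, $F$ extends to a traced functor on $\mathit{CP}$. Put $H=\{\lambda>0:F\lambda=1\}$. Maps that differ by a factor in $H$ clearly have the same image. We have $F0\neq1$, since otherwise $Fe_0=F(0\cdot e_0)=F(0\cdot e_1)=Fe_1$.

Suppose that $F\rho=F\rho'$. By bending wires, we may assume that $\rho$ and $\rho'$ have domain $I$. Discarding their outputs gives scalars $t,t'$ with $Ft=Ft'$.

If exactly one of these vanished, dividing by the other would give $F0=1$. If both vanish, then $\rho=\rho'=0$. Otherwise $t/t'\in H$, and $\rho/t$ and $\rho'/t'$ are channels with the same image. They are equal by faithfulness.

Finally, for any $H$, the quotient of $\mathit{CP}$ by scaling by $H$ is compact closed and contains $\mathit{CPTP}$ faithfully. ∎

### 5.4 Equational Theories

**Corollary 19.** *Take any presentation, as a monoidal category, of Boolean functions, stochastic matrices or qubit channels. With no further axioms, it presents respectively $\mathbb N$-matrices, nonnegative matrices or completely positive maps, as a traced category on the same objects.*

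*Proof.* A monoidal presentation of $C$ is a traced presentation of $T(C)$, since both have the same universal property. Apply Theorems 11 and 12. ∎

This applies to Lafont's theory of Boolean circuits [15], and to the theory of quantum circuits with ancillae and discarding of [3].

## 6 Conclusion and Future Work

We have determined what the diagrams of optics become when wires may bend both ways, over functions, stochastic matrices, channels and reversible circuits. In the distributive cases loops produce addition, and the familiar compact closed models turn out to be free. In the unitary case a determinant survives as well.

Our results concern a symmetric monoidal category acting on itself. They do not cover mixed optics, traversals or noncommutative effects, where one must first decide which loops are well typed.

Theorems 9 and 15 suggest a common statement for rig categories, in which a diagram is determined by a sum over paths and a determinant. We have not proved such a statement. It would also be interesting to lift Theorem 11 to higher categories, so that rewrites between diagrams correspond to isomorphisms of spans.

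## A Proofs

### A.1 Retracts (Lemma 5)

Let $A,B$ be in $C$ and let $f:A\otimes U\to B\otimes U$ be in $C'$. Choose $s:U\to V$ and $r:V\to U$ with $rs=1$ and $V$ in $C$. Sliding gives

$$\mathrm{Tr}^Uf=\mathrm{Tr}^V\big((1\otimes s)f(1\otimes r)\big).$$

So the functor is full.

The idempotent completion $\mathrm{Kar}(T(C))$ is traced, with $\mathrm{Tr}^{(U,e)}=\mathrm{Tr}^U$. Yanking holds because $\mathrm{Tr}^U((e\otimes e)\sigma)=ee=e$, and the other axioms are inherited.

By hypothesis, $\mathrm{Kar}(C)\to\mathrm{Kar}(C')$ is a monoidal equivalence. We get a monoidal functor $C'\to\mathrm{Kar}(C)\to\mathrm{Kar}(T(C))$, which extends to $T(C')$. On $C$, the composite

$$T(C)\to T(C')\to\mathrm{Kar}(T(C))$$

is monoidally isomorphic to the canonical embedding. By tightening and sliding, this isomorphism is also natural with respect to traces of arrows of $C$. So the composite is faithful, and hence so is its first factor. ∎

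### A.2 Reversible Circuits (Theorem 14)

A *register* is a set $\{0,1\}^n$. Write $f\approx g$ if $f\otimes1_V=g\otimes1_V$ for some register $V$. This is a congruence for composition, tensor and trace, and it respects matrices.

On arrows with at least one open wire, $\approx$ is equality. Indeed such an arrow $f$ is the trace of $(1\otimes\sigma)(f\otimes1_{\{0,1\}})$, so idle wires can be removed one at a time. We therefore work in $T(\mathit{Rev})/{\approx}$, where idle wires cancel. We show that its arrows $n\to n$ correspond bijectively to $\mathbb N$-matrices for all $n\geq0$.

For a family $c\in\mathrm{Sym}(V)^X$, let $\Lambda(c)$ be the controlled gate $(x,v)\mapsto(x,c_xv)$. When there are several targets, a subscript on $\Lambda$ indicates which one is used. Gates with the same control and different targets commute. It follows that

$$\mathrm{Tr}^V\Lambda(cc')=\mathrm{Tr}^V\Lambda(c'c).\tag{4}$$

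Indeed, both sides equal $\mathrm{Tr}^{V\times V}\big((1\otimes\sigma)\Lambda_1(c)\Lambda_2(c')\big)$, as one sees by writing the two commuting gates in either order.

For a permutation $f(a,u)=(b(a,u),h(a,u))$ of $A\times U$, let $S_f=\{(a,u):h(a,u)=u\}$ be its set of solutions.

**Lemma 20.** *Let $k\in\mathrm{Sym}(V)^{A\times U}$ be a family of even permutations with $k_x=1$ for all $x\in S_f$. Then*

$$\mathrm{Tr}^U\big((f\otimes1_V)\Lambda(k)\big)=\mathrm{Tr}^U(f)\otimes1_V.$$

*Proof.* Put $W(c)=\mathrm{Tr}^U((f\otimes1)\Lambda(c))$. The families $k$ such that $W(ckc')=W(cc')$ for all $c,c'$ form a normal subgroup $N$ of $\mathrm{Sym}(V)^{A\times U}$.

For $d\in\mathrm{Sym}(V)^U$, put $d^{\mathrm{in}}_{(a,u)}=d_u$ and $d^{\mathrm{out}}_{(a,u)}=d_{h(a,u)}$. Take three copies $V_1,V_2,V_3$ of $V$. Let $g=(f\otimes1)\Lambda_3(c)\Lambda_1(c')$, which does not involve $V_2$. As permutations,

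$$g\,\Lambda_2(d)=(f\otimes1)\,\Lambda_3(c)\,\Lambda_2(d^{\mathrm{in}})\,\Lambda_1(c'),$$
$$\Lambda_2(d)\,g=(f\otimes1)\,\Lambda_3(c)\,\Lambda_2(d^{\mathrm{out}})\,\Lambda_1(c').$$

The boxes $g$ and $\Lambda_2(d)$ share only the wire $U$. So the two left sides give the same diagram when $U$ is traced. Now connect the output $V_1$ to the input $V_2$, and the output $V_2$ to the input $V_3$. The right sides give $W(cd^{\mathrm{in}}c')=W(cd^{\mathrm{out}}c')$. Hence $(d^{\mathrm{in}})^{-1}d^{\mathrm{out}}\in N$.

Fix $x=(a,u)\notin S_f$. Since $h(x)\ne u$, we can choose $d$ so that this element of $N$ takes any prescribed value at $x$. Its commutator with a family supported at $x$ lies in $N$ and is supported at $x$. Commutators generate $\mathrm{Alt}(V)$, so $N$ contains every even permutation placed at $x$. The given family $k$ is a product of these. ∎

Fix registers $V,V',Y$ with four elements, and a fixed-point-free permutation $\rho$ of four elements. For a subset $S$ of a register $X$, define

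$$Q_S=\mathrm{Tr}^{V'}\Lambda(c):X\times V\to X\times V,\qquad c_x=\begin{cases}\sigma_{V,V'}&x\in S,\\ 1_V\otimes\rho&x\notin S.\end{cases}$$

Both values of $c_x$ are even. Take $S=S_f$, apply Lemma 20 to $k_x=\sigma c_x$, compose with $\sigma$ and trace $V'$. This gives

$$\mathrm{Tr}^U(f)\otimes1_V=\mathrm{Tr}^U\big((f\otimes1_V)\,Q_{S_f}\big).\tag{5}$$

**Lemma 21.** *If $g\in\mathrm{Sym}(X)$ fixes $S$ pointwise, then $(g\otimes1_V)\,Q_S=Q_S$.*

*Proof.* We may assume $S\neq X$. Put $Q=Q_{S\times Y}$, which is $Q_S\otimes1_Y$ up to the order of wires. Let $G$ be the symmetric group of $(X\setminus S)\times Y$. Its elements commute with the controlled gate that defines $Q$, and hence with $Q$. So the elements absorbed by $Q$ form a normal subgroup of $G$.

Apply Lemma 20 to the permutation $\Lambda(c)$ that defines $Q_S$, with loop $V'$ and target $Y$. All its solutions have $x\in S$. So $Q$ absorbs a 3-cycle of $Y$ controlled on a single value $x\notin S$.

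The normal subgroup thus contains a 3-cycle, and hence all even elements of $G$. In particular it contains $g\otimes1_Y$. Now cancel $1_Y$. ∎

From (5) and Lemma 21, applied to $f^{-1}f'$, we obtain:

$$\text{if }S_f=S_{f'}\text{ and }f,f'\text{ agree on this set, then }\mathrm{Tr}^Uf=\mathrm{Tr}^Uf'.\tag{6}$$

Let $|U|\ge4$. Choose $\tau\in\mathrm{Sym}(U)$ with exactly one fixed point, and for each $u$ a conjugate $\tau_u$ whose fixed point is $u$. For $\varphi:X\to U$, let $\tau_\varphi$ be the family $(\tau_{\varphi(x)})_{x\in X}$. By (4),

$$\mathrm{Tr}^U\Lambda(\tau_\varphi)=1_X\otimes\mathrm{Tr}^U\tau.$$

Take $X=U$ and $\varphi=1$. Then $\Lambda(\tau_\varphi)$ and $\sigma$ both have the diagonal as their set of solutions, and both fix it pointwise. By (6) and yanking, $1_U\otimes\mathrm{Tr}^U\tau=1_U$. Therefore, for every $\varphi$,

$$\mathrm{Tr}^U\tau=1\qquad\text{and}\qquad\mathrm{Tr}^U\Lambda(\tau_\varphi)=1_X.\tag{7}$$

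*Injectivity.* Let $f\in\mathrm{Sym}(A\times U)$ and $f'\in\mathrm{Sym}(A\times U')$ have the same partial trace. By (7) we may tensor each with some $\tau$, and so assume $|U|,|U'|\ge4$. As the matrices agree, we can index both sets of solutions by one set, in such a way that

$$f(a_s,u_s)=(b_s,u_s)\qquad\text{and}\qquad f'(a_s,u'_s)=(b_s,u'_s).$$

Choose $\varphi:A\times U\to U'$ with $\varphi(a_s,u_s)=u'_s$, and put $f_1=(f\otimes1_{U'})\Lambda(\tau_\varphi)$. By (7), $\mathrm{Tr}^{U\times U'}f_1=\mathrm{Tr}^Uf$. The solutions of $f_1$ are the triples $(a_s,u_s,u'_s)$, and it sends them to $(b_s,u_s,u'_s)$.

The symmetric construction from $f'$ has the same solutions and the same values on them. By (6), $\mathrm{Tr}^Uf=\mathrm{Tr}^{U'}f'$.

*Surjectivity.* Given a matrix $M$, list pairs $(a_s,b_s)$ so that each $(a,b)$ occurs $M_{ba}$ times. Choose distinct elements $u_s$ of a register $U$, and permutations $t_u$ of $A$ with $t_{u_s}a_s=b_s$. Let $c_{(a,u)}\in\mathrm{Sym}(Y)$ be $\tau$ if $(a,u)$ is some $(a_s,u_s)$, and $\rho$ otherwise. The permutation $(a,u,y)\mapsto(t_ua,\,u,\,c_{(a,u)}y)$ has partial trace $M$ over $U\times Y$. ∎

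### A.3 Unitary Circuits (Theorem 15)

As in Appendix A.2, we may work in $T(\mathit{Uni})/{\approx}$, through which both invariants factor. This category receives a traced functor from $T(\mathit{Rev})/{\approx}$. So every $\mathbb N$-matrix on a register names an arrow, with $\delta=1$. Every equation between such matrices, involving composition, tensor and trace, holds between these arrows.

Let $P_S$ be the coordinate projector onto a subset $S$ of a register $X$.

**Lemma 22.** *A unitary $v$ that fixes the basis vectors in $S$ commutes with $P_S$. If moreover $\det v=1$, then $vP_S=P_S$.*

*Proof.* We have $P_S=\mathrm{Tr}^Y\Lambda(c)$, with $c_x=\tau$ for $x\in S$ and $c_x=\rho$ otherwise. The unitary $v\otimes1_Y$ commutes with $\Lambda(c)$, which gives the first claim.

Let $m=|X\setminus S|$. The case $m=0$ is trivial, and otherwise we may add idle wires to ensure $m\ge4$. By the first claim, the unitaries absorbed by $P_S$ form a normal subgroup of $U(m)$. It contains the permutation matrices, by Appendix A.2, and so contains a noncentral element of $SU(m)$. Every proper normal subgroup of $SU(m)$ is central, so it contains $SU(m)$. ∎

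For a unitary $g$ on $A\times W$, put

$$\langle g\rangle=\mathrm{Tr}^W\big((1_A\otimes P_0)\,g\big),$$

where $P_0$ projects onto the all-zero string. The matrix of $\langle g\rangle$ is the corner block of $g$, and $\delta\langle g\rangle=\delta(g)$. The operation respects tensor products. Since $\mathrm{Tr}\,P_0=1$, we may add idle qubits to $W$ without changing $\langle g\rangle$.

**Lemma 23.** *Every arrow has the form $2^k\cdot\langle g\rangle$, for all sufficiently large $k$.*

*Proof.* This is post-selected teleportation [16], which we must derive from the trace axioms.

Let $H$ be the Hadamard gate and $J$ the $2\times2$ matrix of ones. Then $J$ is the trace of $(a,u)\mapsto(a\oplus u,u)$. Conjugating this gate by $H\otimes H$ gives $(a,u)\mapsto(a,u\oplus a)$, whose trace is $2\cdot P_0$. By tightening and sliding,

$$J=2\cdot HP_0H.\tag{8}$$

Let $U$ have $m$ qubits, and let $E$ be the $\mathbb N$-matrix $\sum_{u,u'}|uu\rangle\langle u'u'|$. With $\kappa(u,w)=(u,u\oplus w)$, we have $E=\kappa(J^{\otimes m}\otimes P_0)\kappa$. By (8), $E=2^m\cdot vP_0v^{-1}$, where $v=\kappa(H^{\otimes m}\otimes1)$. The partial trace of $E$ over its second factor is $1_U$. Hence

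$$\mathrm{Tr}^Uf=\mathrm{Tr}^{U\times U}\big((f\otimes1)(1\otimes E)\big)=2^m\cdot\big\langle(1\otimes v^{-1})(f\otimes1)(1\otimes v)\big\rangle.$$

To increase the exponent, multiply by

$$1=\mathrm{Tr}(P_0J)=2\cdot\mathrm{Tr}(P_0HP_0H)=2\cdot\mathrm{Tr}\big(\sigma(P_0H\otimes P_0H)\big)=2\cdot\langle H\otimes H\rangle.$$

The last step uses $\sigma(P_0\otimes P_0)=P_0\otimes P_0$. ∎

*Injectivity.* Take two arrows with the same invariants. Write them as $2^k\cdot\langle g\rangle$ and $2^k\cdot\langle g'\rangle$, with a common $k$ and a common $W$ of at least one qubit. Then $g$ and $g'$ have the same corner block, and $\det g/\det g'$ is a root of unity whose order is a power of two. An idle qubit squares both determinants, so we may assume $\det g=\det g'$.

Let $S=A\times\{0\}$. The columns of $g$ and $g'$ indexed by $S$ form two isometries with the same upper block. Their lower blocks $L,L'$ thus satisfy $L^\dagger L=L'^\dagger L'$, and so differ by a unitary on the left. Hence there is a unitary $v$, fixing $S$, such that $vg$ and $g'$ agree on $S$. Then $w=(vg)^{-1}g'$ also fixes $S$, and

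$$g'=vgw,\qquad\det v\,\det w=1.$$

Choose a diagonal unitary $y$ on $W$ that fixes $|0\rangle$, such that $\bar y=1_A\otimes y$ has determinant $\det w$. Then

$$g'=(v\bar y)\,(\bar y^{-1}g\bar y)\,(\bar y^{-1}w),$$

and the two outer factors fix $S$ and have determinant $1$. Since $P_S=1_A\otimes P_0$ is idempotent, sliding and Lemma 22 give

$$\langle g'\rangle=\mathrm{Tr}^W(P_S\,g'P_S)=\mathrm{Tr}^W(P_S\,\bar y^{-1}g\,\bar y\,P_S)=\langle g\rangle.$$

In the last step, $y$ commutes with $P_0$ and slides around the loop to cancel $y^{-1}$.

*Surjectivity.* Every square matrix is $2^k$ times a contraction, and every contraction is the corner block of a unitary on one more qubit. Multiplying that unitary by one that fixes $S$ leaves the corner unchanged and allows any determinant. ∎
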